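\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmAtwo}{Theorem A2}
\renewcommand{\thepart}{\Alph{part}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCG}{\Gamma_{g,n}}
\newcommand{\gf}{\Lambda_{g,n}}
\newcommand{\Tgn}{\mathcal{T}_{g,n}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}(\C)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Algebraic isomonodromic deformations and finite orbits:\\ short proofs}
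\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cousin and Heu proved that a mild logarithmic connection on a stable pointed curve, of rank two or with semisimple monodromy, has a universal algebraic isomonodromic deformation exactly when the mapping class group orbit of its monodromy is finite. In the first part we give a short proof of this theorem. The monodromy is extended to a family of curves by reducing matrices modulo one maximal ideal, and the logarithmic poles are restored by an explicit formula. In the second part we give a short proof of their classification of finite orbits of reducible rank two representations in positive genus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\textbf{The mapping class group and its action.}
Fix distinct points $y_0,y_1,\dots,y_n$ on a closed oriented surface $\Sigma_g$ of genus $g$, and put
\[Y^n:=\{y_1,\dots,y_n\},\qquad \gf:=\pi_1(\Sigma_g\setminus Y^n,y_0).\]
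The isotopy classes of orientation preserving homeomorphisms fixing $Y^n$ pointwise form the pure mapping class group $\MCG$. It acts on $\gf$ by outer automorphisms, hence on the conjugacy classes $[\rho]$ of representations of $\gf$.

Cousin and Heu \cite{CH} proved two theorems on the finite orbits of this action. Their main result, Theorem~A, is proved again in Part~\ref{partA}. Their Theorem~B is treated in Part~\ref{partB}, which is independent of Part~\ref{partA}. Both statements are unchanged.

\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\subsection{The algebraization theorem}\leavevmode

\textbf{Mild connections.}
Let $C$ be a smooth complex projective curve of genus $g$, and let $(E,\nabla_0)$ be a logarithmic connection of rank $r$ on $C$ with polar divisor $D=x_1+\dots+x_n$. It is \emph{mild} if, on a small punctured disc around each $x_i$, every automorphism of the local system $\ker\nabla_0$ extends to a holomorphic automorphism of $E$ over the whole disc. Non-resonant connections are mild, and so are some resonant ones.

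\medskip
\textbf{Isomonodromic deformations.}
By a \emph{family} we mean a smooth proper morphism $\kappa:\cC\to T$ of smooth irreducible quasi-projective varieties, with $n$ disjoint sections forming a divisor $\cD=\sum\cD^i$, and with an identification of the pointed fiber over some $t_0\in T$ with $(C,D)$. We write $\cC^0:=\cC\setminus\cD$. The family is \emph{Kuranishi} if its local classifying maps to the Teichm\"uller space $\Tgn$ are local biholomorphisms.

An \emph{algebraic isomonodromic deformation} of $(C,E,\nabla_0)$ is a flat algebraic logarithmic connection $(\cE,\nabla)$ on the total space of a family, with polar divisor $\cD$, together with an isomorphism $(\cE,\nabla)|_C\simeq(E,\nabla_0)$. Following \cite[\S2.4]{CH}, it is \emph{universal} if the family is Kuranishi.

\begin{thmA}[Cousin--Heu]
Let $2g-2+n>0$ and let $(E,\nabla_0)$ be a mild algebraic logarithmic connection of rank $r$ on $C$ with polar divisor $D$. Let $\rho:\gf\to\GL_r\C$ be its monodromy with respect to an orientation preserving homeomorphism $(\Sigma_g,Y^n)\to(C,D)$. If $r>2$, suppose that $\rho$ is semisimple. Then these conditions are equivalent:
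\begin{enumerate}
\item $(C,E,\nabla_0)$ has a universal algebraic isomonodromic deformation;
\item the orbit $\MCG\cdot[\rho]$ is finite.
\end{enumerate}
\end{thmA}

\textbf{Earlier proofs and the present one.}
The substantial implication is $(2)\Rightarrow(1)$. We keep the plan of \cite{CH}, which comes from Cousin's work in genus zero \cite{Cou17}: extend $\rho$ to the fundamental group of a family, then construct the connection.

For irreducible $\rho$, Schur's lemma gives a projective extension, as in Clifford \cite{Cli}, and the difficulty is to make it linear. In \cite{Cou17,CH} this is done by a geometric lifting theorem \cite[Th.~3.1]{Cou15}, which removes a hypersurface from the base and passes to a generically finite cover. Landesman and Litt \cite[\S2]{LL} kill the cohomological obstruction by a dominant \'etale base change. Esnault and Kerz \cite[\S4]{EK}, whose result is the closest to our Lemma~\ref{extension}, obtain a finite \'etale cover by way of profinite completions, $\ell$-adic representations and continuous cohomology.

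We need none of these tools. The intertwiners of determinant one form a finitely generated matrix group, and a congruence subgroup of it contains no scalar other than $1$. This gives the linear extension at once. The congruence argument is the classical one of Malcev and Selberg \cite{Sel}, and a related passage to an open subgroup occurs for \'etale fundamental groups in \cite[\S3]{EG}.

For the second step, \cite{CH} relies on Cousin's Riemann--Hilbert correspondence for mild models \cite[\S3.2]{Cou17}. We prove the case we need in Proposition~\ref{RH}. The idea of gluing local models is Deligne's and Cousin's; writing them with fundamental matrices reduces the gluing to one linear differential equation. Finally, $(1)\Rightarrow(2)$ rests, as in \cite{CH,LL}, on a finite index statement. We prove it by a connectedness argument, in which curves with extra automorphisms need no special treatment.

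\subsection{Reducible representations of rank two}\leavevmode

For $g>0$, fix the usual system of simple loops at $y_0$, so that
\[\gf=\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\gamma_1,\dots,\gamma_n\mid[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\gamma_1\cdots\gamma_n=1\rangle .\]
We identify the element $az+b$ of $\Aff$ with the matrix $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$. For $g=1$, a root of unity $\mu\ne1$ and $\bc\in\C^n$ with $\sum c_j=1$, define $\rho_{\mu,\bc}$ by
\[\alpha_1\mapsto\mu z,\qquad\beta_1\mapsto z-\frac1{\mu-1},\qquad\gamma_j\mapsto z+c_j .\]

\begin{thmB}[Cousin--Heu]
Let $g>0$, $n\geq0$, and let $\rho:\gf\to\GL_2\C$ be reducible. The orbit $O:=\MCG\cdot[\rho]$ is finite precisely in the following two cases, and its size is then bounded as indicated.
\begin{enumerate}
\item $\rho=\lambda_1\oplus\lambda_2$ for characters $\lambda_i$ with finite image. Then
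\[\tfrac12\max_i|\im\lambda_i|^{2g-1}\le|O|\le|\im\rho|^{2g}.\]
\item $g=1$, $n>0$, and $O$ contains some $[\lambda\otimes\rho_{\mu,\bc}]$ with $\lambda$ a character of finite order $N_2$. Then
\[\max\{N_2,\ \phi(N)(2N-\phi(N))N^{n'-1}\}\le|O|\le(N^2-1)N^{n'-1}N_2^2,\]
where $N$ is the order of $\mu$, $n'$ counts the non-scalar $\rho(\gamma_j)$, and $\phi$ is Euler's function.
\end{enumerate}
\end{thmB}

The proof in \cite{CH} computes with a full set of generators of the mapping class group. We compute with one Dehn twist and let its curve vary. Simple loops are used in a similar way for semisimple $\SL_2\C$-representations by Biswas, Gupta, Mj and Whang \cite{BGMW}.

\renewcommand\thesubsection{\thesection.\arabic{subsection}}

\part{Algebraization}\label{partA}

\section{Families of curves}

This section lists the classical results that we use, and shows that a Kuranishi family realizes a finite index subgroup of $\MCG$. In this part $2g-2+n>0$, and $(\Sigma_g,Y^n)$ is identified with $(C,D)$.

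\subsection{Classical results}\label{classical}\leavevmode
\begin{itemize}
\item \emph{Moduli} \cite[Ch.~XI, XIV, XV]{ACG}. The group $\MCG$ acts properly discontinuously on the connected complex manifold $\Tgn$. The quotient is the irreducible quasi-projective variety $\Mgn$, and the classifying map $T\to\Mgn$ of a family is algebraic. There is a Kuranishi family with central fiber $(C,D)$.
\item \emph{Coverings.} The fundamental group of a smooth quasi-projective variety is finitely generated. Each subgroup of finite index is the fundamental group of a finite \'etale cover \cite[Exp.~XII]{SGA}.
\item \emph{Deligne's extension} \cite[II, Prop.~5.4]{Del}. A flat bundle on the complement of a normal crossing divisor in a complex manifold has a logarithmic extension for which the eigenvalues of the residues have real parts in $[0,1)$. This extension is unique up to unique isomorphism.
\item \emph{GAGA} \cite{Ser}. On a smooth projective variety, holomorphic bundles with logarithmic connection are algebraic, and so are their morphisms.
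\end{itemize}
We also use Hironaka's normal crossing compactifications.

\subsection{The mapping classes of a family}

A family of pointed curves is topologically locally trivial, so it has a monodromy $m:\pi_1(T,t_0)\to\MCG$. Let $\iota:\gf\to\pi_1(\cC^0,y_0)$ be induced by the inclusion. Any $\beta\in\pi_1(T,t_0)$ has a lift $b\in\pi_1(\cC^0,y_0)$. Trivializing the family along $\beta$ gives, for each such lift, the usual formula
\begin{equation}\label{conj}
b\,\iota(\alpha)\,b^{-1}=\iota(h(\alpha))\qquad(\alpha\in\gf),
\end{equation}
where $h$ is an automorphism of $\gf$ in the outer class of $m(\beta)$.

\begin{lem}[Finite index]\label{index}
For a Kuranishi family, $H:=\im m$ has finite index in $\MCG$.
\end{lem}

\begin{proof}
The classifying map $c:T\to\Mgn$ factors through a continuous map $f:T\to\Tgn/H$, which is open because the family is Kuranishi. Thus $c$ is a dominant morphism of varieties of the same dimension, and so it is finite over a dense Zariski open set $U\subset\Mgn$. The preimage $\Omega$ of $U$ in $\Tgn$ is connected, being the complement of a proper analytic subset.

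The map $f:c^{-1}(U)\to\Omega/H$ is proper, since its composite with $\Omega/H\to U$ is proper. Its image is therefore open and closed, hence equal to $\Omega/H$. It follows that $\Omega/H\to U$ has finite fibers: each $\MCG$-orbit in $\Omega$ is a finite union of $H$-orbits. As stabilizers are finite, $H$ has finite index.
\end{proof}

\section{Extending representations and connections}

We now prove the two extension results from which $(2)\Rightarrow(1)$ follows.

\subsection{Representations}

\begin{lem}[Extension of the monodromy]\label{extension}
Let $A\rtimes B$ be a semi-direct product with $B$ finitely generated. Let $\rho:A\to\GL_r\C$ be semisimple or of rank two. Suppose that the representations $\rho^b:a\mapsto\rho(bab^{-1})$, $b\in B$, lie in finitely many conjugacy classes. Then $\rho$ extends to $A\rtimes B'$ for some finite index subgroup $B'\subset B$.
\end{lem}

\begin{proof}
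Call $M\in\GL_r\C$ an \emph{intertwiner} for $b$ if $\rho^b=M\rho M^{-1}$. Such pairs $(b,M)$ form a subgroup of $B\times\GL_r\C$. Replacing $B$ by the stabilizer of $[\rho]$, we may suppose that every $b$ has an intertwiner. It suffices to choose intertwiners $\tau(b)$ depending multiplicatively on $b$ in a finite index subgroup $B'$, for then $ab\mapsto\rho(a)\tau(b)$ is the required extension.

\smallskip
\emph{First case: only scalars commute with $\rho$.}
Let $\widetilde B$ be the group of pairs $(b,M)$ with $\det M=1$. It maps onto $B$, and the kernel consists of the pairs $(1,\zeta I)$ with $\zeta^r=1$. So $\widetilde B$ is finitely generated, and its matrices lie in $\SL_r(R)$ for a finitely generated ring $R\subset\C$, which we take to contain $1/r$. Let $\mathfrak m$ be a maximal ideal of $R$. The field $R/\mathfrak m$ is finitely generated as a ring, hence finite. Thus
\[K:=\{(b,M)\in\widetilde B\mid M\equiv I \bmod\mathfrak m\}\]
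has finite index in $\widetilde B$. It contains no $(1,\zeta I)$ with $\zeta\neq1$, as otherwise
\[0=1+\zeta+\dots+\zeta^{r-1}\equiv r\mod\mathfrak m .\]
Therefore $K$ is the graph of a morphism $\tau$ defined on a finite index subgroup of $B$.

\smallskip
\emph{Second case: $\rho$ is a sum of irreducible representations $\rho_i$.}
Each $\rho_i^b$ is a summand of $\rho^b\simeq\rho$, so it is isomorphic to some $\rho_j$. By Schur's lemma, the first case applies to every $\rho_i$. Take the sum of the extensions over the intersection of the resulting subgroups.

\smallskip
\emph{Remaining case.}
Now $r=2$, and $\rho$ is not semisimple and commutes with a non-scalar matrix. This matrix cannot be diagonalizable, so we may take it to be a Jordan block. Then $\rho$ takes values, not all scalar, in the group $V$ of invertible matrices $\left(\begin{smallmatrix}u&v\\0&u\end{smallmatrix}\right)$. Its centralizer is $V$, and its only invariant line is the first axis. The intertwiners for $b$ preserve this line, so they form a coset of $V$ in the upper triangular group. This coset contains exactly one matrix $\tau(b)$ of the form $\left(\begin{smallmatrix}*&0\\0&1\end{smallmatrix}\right)$, and uniqueness makes $\tau$ multiplicative.
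\end{proof}

\subsection{Mild connections}

Near a pole $x_i$, choose a coordinate $z$ and a frame $\be_0$ of $E$, and write $\nabla_0\be_0=\be_0A(z)\,dz/z$ with $A$ holomorphic. Let $\be_0Y(z)$ be a multivalued horizontal frame. Thus $z\,dY/dz=-AY$, and one turn around $0$ changes $Y$ into $YM$ for a constant matrix $M$.

\begin{lem}[Removable singularity]\label{removable}
Suppose that $\nabla_0$ is mild. Near a point of a complex manifold, let $w,w'$ be two reduced equations of the same smooth hypersurface, and let $P$ be a holomorphic matrix function commuting with $M$. Then $Y(w)\,P\,Y(w')^{-1}$ extends holomorphically across the hypersurface, for any choice of branches.
\end{lem}

\begin{proof}
The function $u:=\log w-\log w'$ is holomorphic. Putting $G(u,z):=Y(e^uz)Y(z)^{-1}$, we have
\[Y(w)\,P\,Y(w')^{-1}=G(u,w')\cdot Y(w')\,P\,Y(w')^{-1}.\]
The matrix $G$ solves the linear equation $\partial_uG=-A(e^uz)G$ with $G(0,z)=I$. For $u$ bounded and $z$ small, the coefficient is holomorphic in $(u,z)$, including at $z=0$. Hence so is $G$.

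Mildness says that $YPY^{-1}$ is holomorphic at $0$ when $P$ is constant, invertible and commutes with $M$. Such matrices span the commutant of $M$, so the second factor is holomorphic by linearity.
\end{proof}

\begin{prop}[Extension of the connection]\label{RH}
Let $(E,\nabla_0)$ be mild and let $(\cC,\cD)\to T$ be a family. If $\ker\nabla_0|_{C\setminus D}$ extends to a local system $\cL$ on $\cC^0$, then this family carries an algebraic isomonodromic deformation of $(C,E,\nabla_0)$.
\end{prop}

\begin{proof}
Choose a smooth projective compactification $X$ of $\cC$ such that $Z:=X\setminus\cC^0$ is a simple normal crossing divisor. After blowing up outside $\cC$, we may suppose that the closures $Z_i$ of the $\cD^i$ are disjoint. On $X\setminus\bigcup_{i}Z_i$, let $(\cE,\nabla)$ be Deligne's extension of $\cL\otimes\mathcal O$. We extend it across each $Z_i$, using the matrices $A,Y,M$ attached to $x_i$.

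\smallskip
\emph{Local frames.}
Cover $Z_i$ by small polydiscs $U$ in which $Z=\{z_1\cdots z_k=0\}$ and $Z_i=\{z_1=0\}$. All meridians of the irreducible divisor $Z_i$ are conjugate in $\pi_1(\cC^0)$. So $\cL$ has a multivalued basis $\bs$ on $U\setminus Z$ whose monodromy around $z_1=0$ is $M$. Write its monodromy around $z_j=0$, for $j\geq2$, as $\exp(-2\pi\sqrt{-1}R_j)$, where the eigenvalues of $R_j$ have real parts in $[0,1)$. The monodromy matrices commute and $R_j$ is a polynomial in the $j$-th one. Hence $M,R_2,\dots,R_k$ commute. Put
\[F:=Y(z_1)\,z_2^{-R_2}\cdots z_k^{-R_k},\qquad\be:=\bs F^{-1}.\]
Since $F$ and $\bs$ have the same monodromy, the frame $\be$ is single-valued. It satisfies
\[\nabla\be=\be\Big(A(z_1)\frac{dz_1}{z_1}+\sum_{j=2}^kY(z_1)R_jY(z_1)^{-1}\frac{dz_j}{z_j}\Big).\]
By Lemma~\ref{removable}, the coefficients are holomorphic on $U$. So $\be$ defines a logarithmic extension over $U$. On $U\setminus Z_i$ its residues are conjugate to the $R_j$, and by uniqueness it coincides there with $\cE$.

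\smallskip
\emph{Gluing.}
Let $\be=\bs F^{-1}$ and $\be'=\bs'F'^{-1}$ be two such frames. Their transition matrix is holomorphic off $Z_i$. Near a point of $Z_i$ lying on no other component of $Z$, we have $\bs'=\bs Q$ for a constant $Q$ commuting with $M$. There the transition matrix is
\[FQF'^{-1}=Y(z_1)\,P\,Y(z_1')^{-1},\]
with $P$ holomorphic and commuting with $M$. It is holomorphic at such points by Lemma~\ref{removable}, and at the remaining points, which have codimension at least two, by Hartogs' theorem. By symmetry its inverse is holomorphic too.

We have obtained a flat logarithmic connection $(\cE,\nabla)$ on $X$. At $x_i$ we may use a chart with $k=1$, $z_1|_C=z$ and $\bs|_C=\be_0Y$. Then $\be|_C=\be_0$, so the given identification over $C\setminus D$ extends to $(\cE,\nabla)|_C\simeq(E,\nabla_0)$. In particular, $\nabla$ does have a pole along every $\cD^i$. By GAGA, the connection and this isomorphism are algebraic, and we restrict them to $\cC$.
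\end{proof}

\section{The criterion for algebraizability}

We state the two implications separately, each under the hypotheses that it needs.

\subsection{Necessity}

\begin{thmAone}
If $(C,E,\nabla_0)$ has a universal algebraic isomonodromic deformation, then $\MCG\cdot[\rho]$ is finite.
\end{thmAone}

\begin{proof}
The monodromy $\widetilde\rho$ of the deformation satisfies $\widetilde\rho\circ\iota=\rho$ in a suitable basis. Applying $\widetilde\rho$ to \eqref{conj} shows that $\im m$ fixes $[\rho]$. This subgroup has finite index by Lemma~\ref{index}.
\end{proof}

\subsection{Sufficiency}

\begin{thmAtwo}
Suppose that $\nabla_0$ is mild, that $\rho$ is semisimple or of rank two, and that $\MCG\cdot[\rho]$ is finite. Then, after an \'etale base change $(T',t_0')\to(T,t_0)$, any family carries an algebraic isomonodromic deformation of $(C,E,\nabla_0)$.
\end{thmAtwo}

\begin{proof}
Take a regular function near $y_0$ in $\cC^0$ whose restriction to $C$ has a simple zero at $y_0$. A Zariski neighborhood of $y_0$ in its zero locus is \'etale over $T$. After base change to this neighborhood, $\cC^0\to T$ has a section through $y_0$. The homotopy sequence of this fibration then gives
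\[\pi_1(\cC^0,y_0)=\gf\rtimes B,\qquad B:=\pi_1(T,t_0).\]
By \eqref{conj}, the classes $[\rho^b]$ lie in the finite set $\MCG\cdot[\rho]$. Lemma~\ref{extension} extends $\rho$ to $\gf\rtimes B'$, with $B'$ of finite index in $B$. This group is the fundamental group of the pullback of $\cC^0$ to the finite \'etale cover of $T$ defined by $B'$. Proposition~\ref{RH} applies to the pulled-back family.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~A1 is $(1)\Rightarrow(2)$. For the converse, apply Theorem~A2 to a Kuranishi family with central fiber $(C,D)$. An \'etale base change is a local biholomorphism, so the new family is again Kuranishi.
\end{proof}

\part{Dynamics}\label{partB}

\section{Handles and affine representations}

From now on $g>0$. We first collect some facts on simple loops, and then use them to find the finite orbits of characters and of affine representations.

\subsection{Handles}

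A \emph{standard system} is an image of $(\alpha_i,\beta_i,\gamma_j)$ under an orientation preserving homeomorphism fixing $y_0,\dots,y_n$. We use the same letters for all standard systems. A \emph{handle} is a pair $(\alpha,\beta)$ of simple loops in $\Sigma_g\setminus Y^n$ that meet only at $y_0$ and cross there. This notion is symmetric in $\alpha$ and $\beta$. For (H1) and (H3) below, see \cite[Ch.~1, 3, 6]{FM}.

\begin{itemize}
\item[(H1)] Up to inverting its second loop, each handle is the pair $(\alpha_1,\beta_1)$ of a standard system. The substitutions $\alpha_1\mapsto\alpha_1\beta_1$ and $\beta_1\mapsto\beta_1\alpha_1$, each fixing all other generators, are induced by Dehn twists. They preserve $[\alpha_1,\beta_1]$. If $\chi$ is a character of finite order, Euclid's algorithm with these twists makes $\chi(\beta_1)=1$.

\item[(H2)] Let $(\alpha,\beta)$ be a handle and let $x$ be a simple loop meeting it only at $y_0$, with both ends in the same one of the four sectors at $y_0$. Slide along $x$ the end of $\beta$ that bounds this sector. The result is a handle $(\alpha,\beta')$, where $\beta'$ is a product of $\beta$ and $x^{\pm1}$. Taking for $x$ the other generators of a standard system, we see that $\gf$ is generated by $\alpha$ and the loops forming a handle with $\alpha$.

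\item[(H3)] The mapping classes fixing all $\gamma_j$ realize every element of $\mathrm{Sp}_{2g}\Z$ on the lattice $\Z^{2g}$ spanned in homology by the $\alpha_i,\beta_i$. This group is transitive on primitive vectors, hence on the surjections $\Z^{2g}\to\Z/N$.
\end{itemize}

\subsection{Characters}

\begin{lem}[Scalar case]\label{scalar}
A character $\lambda$ has finite orbit if and only if it has finite order $N$. In that case $N^{2g-1}\le|\MCG\cdot\lambda|\le N^{2g}$.
\end{lem}

\begin{proof}
We argue much as in \cite{CH} and \cite[\S3]{BGMW}. If the orbit is finite, then $\lambda(\alpha\beta^k)$, $k\in\Z$, takes finitely many values for every handle $(\alpha,\beta)$. So $\lambda(\beta)$ is a root of unity. Finitely many such loops generate $\gf$, hence $\lambda$ has finite order.

Conversely, let $\lambda$ have order $N$. The image and the values $\lambda(\gamma_j)$ are constant along the orbit, which gives the upper bound. For the lower bound, make $\lambda(\beta_1)=1$ by (H1). Pushing $y_j$ around a loop homologous to $\alpha_1$ adds $\pm\gamma_j$ to the homology class of $\beta_1$ and fixes those of the other generators. So we can make $\lambda(\beta_1)$ a generator of the cyclic group $\langle\lambda(\gamma_1),\dots,\lambda(\gamma_n)\rangle$. Now $\lambda$ maps $\Z^{2g}$ onto $\im\lambda$. There are at least $N^{2g-1}$ such surjections, and all of them occur in the orbit by (H3).
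\end{proof}

\subsection{Affine representations without fixed point}

Here conjugacy is taken in $\Aff$.

\begin{prop}[Affine case]\label{affine}
Let $\sigma:\gf\to\Aff$ have no global fixed point in $\C$. If the orbit of $[\sigma]$ is finite, then $g=1$, $n>0$, and this orbit contains some $[\rho_{\mu,\bc}]$.
\end{prop}

\begin{proof}
The linear part $\chi$ of $\sigma$ has finite order by Lemma~\ref{scalar}. We claim that, in any standard system,
\begin{itemize}
\item[$(*)$] if $\sigma(\beta_1)$ is a non-trivial translation, then $\chi(\alpha_1)\ne1$ and $\chi=1$ on all other generators.
\end{itemize}
Indeed, for some $k>0$ the twist $\alpha_1\mapsto\alpha_1\beta_1^k$ acts on $\sigma$ as conjugation by some $h\in\Aff$. This $h$ commutes with the images of all generators except $\alpha_1$, and does not commute with $\sigma(\alpha_1)$. As it commutes with $\sigma(\beta_1)$, it is a non-trivial translation. Its centralizer is therefore the group of translations, and $(*)$ follows. By (H1) and symmetry we deduce that
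\begin{itemize}
\item[$(**)$] if $\chi$ is trivial on a handle, then so is $\sigma$.
\end{itemize}

Since $\sigma\neq1$ and handles generate $\gf$, some loop $\alpha$ of a handle has $\chi(\alpha)\ne1$. By (H2), some loop forming a handle with $\alpha$ moves the unique fixed point of $\sigma(\alpha)$. So there is a standard system with $\sigma([\alpha_1,\beta_1])\ne1$, and by (H1) we may suppose that $\chi(\beta_1)=1$. Then $\sigma(\beta_1)$ is a non-trivial translation, and $(*)$ applies.

Suppose that $g\ge2$. Apply (H2) to $(\alpha_2,\beta_2)$ and the simple loop $x=[\alpha_1,\beta_1]$. The character $\chi$ is trivial on both $(\alpha_2,\beta_2)$ and $(\alpha_2,\beta_2')$. By $(**)$ we get $\sigma(\beta_2)=\sigma(\beta_2')=1$, whence $\sigma(x)=1$, a contradiction.

So $g=1$. With $\mu:=\chi(\alpha_1)$, a conjugation gives $\sigma(\alpha_1)=\mu z$, $\sigma(\beta_1)=z-1/(\mu-1)$ and $\sigma(\gamma_j)=z+c_j$. As $\sigma([\alpha_1,\beta_1])=z-1$, the relation of $\gf$ reads $\sum c_j=1$. In particular $n>0$.
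\end{proof}

\section{Reducible representations with finite orbit}

It remains to count the orbit of $\rho_{\mu,\bc}$ and to return to $\GL_2\C$.

\subsection{The orbits in genus one}

\begin{prop}[Size of the orbit]\label{count}
Let $N$ be the order of $\mu$, let $n'$ be the number of non-zero $c_j$, and let $J$ be the number of surjections $\Z^2\to\Z/N$. Modulo conjugation in $\Aff$, the orbit of $\rho_{\mu,\bc}$ has exactly $JN^{n'-1}$ elements.
\end{prop}

\begin{proof}
Pure mapping classes send each $\gamma_j$ to a conjugate. So any transform $\sigma$ of $\rho_{\mu,\bc}$ has $\sigma(\gamma_j)=z+c_j'$ with $c_j'\in\mu^\Z c_j$, and its linear part is given by a surjection $\chi:\pi_1(\Sigma_1)=\Z^2\to\mu^\Z$. The pair $(\chi,[c_1':\dots:c_n'])$ depends only on $[\sigma]$ and has $JN^{n'-1}$ possible values.

This pair determines $[\sigma]$. Indeed, conjugation by a homothety rescales $(c_j')$. One of $\chi(\alpha_1),\chi(\beta_1)$ differs from $1$, and conjugation by a translation makes the image of that generator linear. The relation of $\gf$ then determines the image of the other one.

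All values occur. Pushing $y_j$ around a loop homologous to $\alpha_1$ preserves $\chi$ and conjugates each $\gamma_i$ by a loop whose class in $\pi_1(\Sigma_1)$ is $\alpha_1^{\pm1}$ for $i=j$, and trivial for $i\neq j$. Starting from $\rho_{\mu,\bc}$, it thus multiplies $c_j$ alone by $\mu^{\pm1}$. Having reached any prescribed $(c'_j)$ in this way, we reach any $\chi$ by (H3).
\end{proof}

\subsection{Proof of Theorem B}

Suppose first that $\rho=\lambda_1\oplus\lambda_2$. The orbit of the ordered pair $(\lambda_1,\lambda_2)$ maps onto $O$ with fibers of size at most two, and it maps onto the orbit of each $\lambda_i$. Lemma~\ref{scalar} gives the finiteness criterion and the lower bound in (1). The upper bound holds because the transforms of $\rho$ have the same image as $\rho$ and the same values on the $\gamma_j$.

Otherwise $\rho$ has a unique invariant line. It is then conjugate to $\lambda\otimes\sigma$, where $\lambda$ is a character and $\sigma$ is an affine representation without fixed point. A matrix conjugating two representations of this form preserves the invariant line, so it is a scalar multiple of an element of $\Aff$. Hence $O$ is in bijection with the orbit of the pair $(\lambda,[\sigma])$, and
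\[\max\big\{|\MCG\cdot\lambda|,\ |\MCG\cdot[\sigma]|\big\}\le|O|\le|\MCG\cdot\lambda|\cdot|\MCG\cdot[\sigma]| .\]
By Lemma~\ref{scalar} and Propositions~\ref{affine} and~\ref{count}, $O$ is finite exactly in case (2). The bounds follow from the same results and from $\phi(N)(2N-\phi(N))\le J\le N^2-1$. These last inequalities hold because a pair containing a unit generates $\Z/N$, while $(0,0)$ does not.\qed

\end{document}
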